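\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\hcom}{\mathsf{hcom}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Mo}{\mathsf{Mo}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\ev}{\mathsf{ev}}
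\newcommand{\con}{\mathsf{c}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\IZF}{\mathrm{IZF}_{R\omega}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Computational Higher Type Theory without Formal Composites:\\
Canonicity in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonicity theorems for higher type theory promise that a closed element of a
higher inductive type evaluates to a declared constructor only in dimension
zero. In positive dimension its value may be a formal Kan composite. We give a
meaning explanation, over a semialgebraic interval, in which there are no
formal composites. It covers dependent function, pair, and identification
types, a general schema of recursive higher inductive types, and a cumulative
hierarchy of univalent universes. We prove \emph{canonicity in all
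dimensions}: a closed element of a higher inductive type evaluates to a finite
subdivision of its domain, with one declared constructor on each piece. Higher
inductive types also satisfy an exact eta rule. The price is a change in the
typing of Kan composition, which we show cannot be avoided over this interval.
\end{abstract}

\section{Formal composites}

\citet{ah}, henceforth Part II, gave a meaning explanation for
higher-dimensional dependent type theory. They proved that a boolean with no
free variables and no free dimension names evaluates to $\true$ or $\false$.
The restriction on dimension names is needed because their booleans, like
their circle, contain \emph{formal composites}: values $\hcom(\dots)$ that
record a composition problem without solving it. For a discrete type these
values can be discarded, as the strict booleans of Part II show.

Canonicity has since been established for univalent universes
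\citep{huber,afh} and for a general schema of higher inductive types
\citep{ch}, and has been strengthened to normalization \citep{sa}. In these
works, and in the semantics of \citet{chm}, formal composites remain among the
canonical forms of types such as the circle. The promise that only declared
constructors occur is made, if at all, in dimension zero. We remove that
restriction.

\begin{theorem}[Canonicity in all dimensions]\label{thm:main}
There is a meaning explanation for dependent type theory with function, pair,
identification, and identity types, coercion, the higher inductive types of
Section~\ref{sec:hit}, and a cumulative hierarchy of univalent universes
closed under these type formers, with the following properties.
\begin{enumerate}
\item Let $\Psi$ be any dimension context and $H$ any higher inductive type.
If $\cdot\gg M\in H\ [\Psi]$, then $M$ evaluates to a finite cover
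$\Psi=\Psi_1\cup\dots\cup\Psi_m$ and terms $V_1,\dots,V_m$, where $V_i$ is a
declared constructor of $H$ applied to closed arguments and
$M\doteq V_i\in H\ [\Psi_i]$.
\item If $\cdot\gg M\in\bool\ [x_1,\dots,x_n]$, then $M$ evaluates to $\true$
or $\false$ and is exactly equal to its value. The same holds for $\nat$ and
numerals.
\item Every higher inductive type satisfies the exact eta rule: a dependent
function out of it is determined, up to exact equality, by its computation
rules.
\end{enumerate}
\end{theorem}

\noindent The schema has parameters, infinitary recursive arguments, and
constructors of any dimension whose boundaries use earlier constructors. It
includes spheres, the torus, pushouts, W-types, truncations, and
localizations. As in Part II, the work lies in the meaning explanation, from
which the theorem follows quickly.

We allow the interval to be subdivided. The composite of $\lp$ with itself is
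then $\lp_{2x}$ for $x\le\frac12$ and $\lp_{2x-1}$ for $x\ge\frac12$. A type
needs only an operation of transport along paths. Three things must be
constructed, all effectively: transport in a higher inductive type to which no
elements have been added, a line of types for each equivalence, and a universe
containing those lines. One consequence is that closed elements of
$\Omega^n\Sp^k$ evaluate to explicit maps of spheres, and that their
identification classes form exactly the classical set $\pi_n(S^k)$
(Theorem~\ref{thm:spheres}).

The rules in Section~5 of Part II remain valid, with one change. The tubes of
a composition must be given on a neighborhood of their faces, of any fixed
positive width, unless the extents of the composition are bound.
Appendix~\ref{sec:sharp} shows that the width cannot be zero, that covers
cannot be omitted, and that indexed inductive families cannot be included. Our
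metatheory is impredicative and stronger than that of Part II, and our
evaluator is that of a constructive set theory. Exact equality is defined by
the meaning explanation. We do not claim that it is decidable, or that the
rules of Section~\ref{sec:rules} derive all of its instances.

\subsection*{Acknowledgements}

The closest antecedent is the Moore path semantics of \citet{moore}, which
builds on \citet{bg}. It has no Kan filling condition, and we use its formulas
for function, pair, and identity types; its universes are not univalent.
Transport that respects concatenation is classical, and is used for its
locality by \citet{bf}. Our spaces are a semialgebraic form of the
quasi-topologies of \citet{spanier}, treated constructively in the manner of
\citet{xe}. Signatures follow the cell monads of \citet{ls}, and transport in
a strict pushout has a topological precedent in \citet{clapp}. The reduction
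of univalence to contractible types is from \citet{decomp}. Our treatment of
that case is an Eilenberg swindle, using a sequential limit like the one with
which \citet{shulman} splits idempotents.

\section{Programming language}

\subsection{Dimensions}

Let $\R$ be the ordered field of real algebraic numbers and
$I=[0,1]\subseteq\R$. A \emph{dimension context} is a closed bounded
semialgebraic set $\Psi\subseteq\R^n$. The context $x_1,\dots,x_n$ is $I^n$,
and a restricted context $\Psi\mid\Xi$ is the subset of $\Psi$ defined by
$\Xi$. A \emph{dimension substitution} $\psi:\Psi'\to\Psi$ is a continuous
semialgebraic map, and a \emph{dimension term} is such a map to $\R$. A
\emph{cover} of $\Psi$ is a finite list of dimension contexts with union
$\Psi$. A property holds \emph{locally} if it holds on each member of some
cover.

We use the following standard facts \citep{bcr}.
\begin{enumerate}
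\item[(D1)] A dimension term is bounded, and a positive one is bounded away
from zero. A bounded function on $\Psi$ with closed semialgebraic graph is a
dimension term. So are the minimum and maximum of a dimension term over
$r\le y\le r'$, where $r\le r'$ are dimension terms.
\item[(D2)] A finite family of relatively open semialgebraic sets with union
$\Psi$ has a Lebesgue number.
\item[(D3)] A cover of an interval is refined by a finite subdivision into
closed intervals. Hence a locally constant function on a cube is constant.
\end{enumerate}

\begin{lemma}[Flows]\label{lem:flow}
Let $\partial\subseteq D$ be dimension contexts. There are continuous
semialgebraic maps $\nm{-}:D\to I$ and $(\lambda,x)\mapsto\lambda\cdot x\in
D$, the latter defined when $\lambda\ge1$ and $\lambda\nm x\le1$, such that
\[
\partial=\{x\mid\nm x=1\},\qquad
\nm{\lambda\cdot x}=\lambda\nm x,\qquad
1\cdot x=x,\qquad
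\mu\cdot(\lambda\cdot x)=(\mu\lambda)\cdot x.
\]
\end{lemma}
\begin{proof}
Triangulate $(D,\partial)$ semialgebraically \citep[Section~9.2]{bcr} and
subdivide barycentrically, so that $\partial$ is a full subcomplex. Let
$\nm x$ be the sum of the barycentric coordinates of $x$ at vertices of
$\partial$. To form $\lambda\cdot x$, multiply these coordinates by $\lambda$
and the others by $(1-\lambda\nm x)/(1-\nm x)$. If $\nm x=1$ then $\lambda=1$,
and we leave $x$ fixed. This is continuous there because the other coordinates
sum to at most $1-\nm x$. The equations follow by multiplying the factors.
\end{proof}

For each pair $(D,\partial)$ we fix the flow with the least code. A useful
picture is the dilation of a cube about its center.

\subsection{Terms and evaluation}

Let $\IZF$ be intuitionistic Zermelo--Fraenkel set theory with Replacement and
inaccessible sets $\V_1\in\V_2\in\cdots$. Each $\V_i$ is transitive, contains
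$\omega$, and is closed under pairs, unions, power sets, and images of
functions from its members into it. Our programs are the proof terms of this
theory. We assume classical set theory with $\omega$ inaccessible cardinals as
the metatheory for the following result.

\begin{theorem}[\citealp{moc}]\label{thm:moc}
The proofs of $\IZF$ are the terms of a typed lambda calculus with a
deterministic reduction, in which every closed proof evaluates to an
introduction form proving the same formula. From a closed proof of a
disjunction, evaluation yields a proof of one disjunct. From a closed proof of
$\exists a.\varphi(a)$ it yields a closed set term $t$ and a proof of
$\varphi(t)$. If the quantifier ranges over $\omega$, it yields a numeral.
\end{theorem}

Sections~\ref{sec:meaning} and~\ref{sec:types} and Appendix~\ref{sec:fix} are
carried out in $\IZF$, without excluded middle or choice. There, algebraic
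numbers and semialgebraic sets and maps are given by numerical codes, and
their first-order properties are decidable by quantifier elimination. The
facts (D1)--(D3) and Lemma~\ref{lem:flow} say that for all codes there are
codes with a decidable property. They are provable in classical higher-order
arithmetic, which is conservative for $\Pi^0_2$ sentences over its
intuitionistic counterpart \citep{friedman}. They are therefore available in
$\IZF$.

\section{Meaning explanations}\label{sec:meaning}

\subsection{Pretypes and types}

\begin{definition}
A \emph{space} is a set $X$ with, for each $\Psi$, a set of functions
$\Psi\to X$ called \emph{plots}. Constant functions are plots, plots are closed
under dimension substitution, and a function that is locally a plot is a plot.
A \emph{morphism} is a function that sends plots to plots.
\end{definition}

A semialgebraic set is a space whose plots are the continuous semialgebraic
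maps. A morphism out of a dimension context is then the same as a plot.
Subsets and products of spaces have the evident plots. A plot of a coproduct
is locally a plot of one summand.

\begin{definition}
A \emph{pretype} $A$ over a space $\G$ is a family of sets $A(\rho)$, for
$\rho\in\G$, with a space structure on $\G.A=\sum_\rho A(\rho)$ making the
projection a morphism. A \emph{section} is a morphism $\G\to\G.A$ over $\G$.
The \emph{reindexing} $\sigma^*A$ along $\sigma:\Delta\to\G$ has fibers
$A(\sigma\rho)$; its plots are the $(\rho,a)$ such that $\rho$ and
$(\sigma\rho,a)$ are plots.
\end{definition}

Let $B$ be a pretype over $\G.A$. The pretype $\sum_AB$ has total space
$\G.A.B$. The fiber of $\prod_AB$ at $\rho$ is the set of sections of $B$ over
the subspace $A(\rho)$. A pair $(\rho,f)$ is a plot of it when $\rho$ is a plot
and $(\rho\psi,a,(f\psi)(a))$ is a plot for every $\psi$ and every plot
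$(\rho\psi,a)$ of $\G.A$. This is the usual locally cartesian closed structure
of concrete sheaves \citep{bh}.

A \emph{path} in $\G$ is a number $\lambda\ge1$, its \emph{length}, with a
morphism $\g:[1,\lambda]\to\G$. Paths form the space
$\sum_{\lambda\ge1}([1,\lambda]\to\G)$. Lengths multiply, to match
Lemma~\ref{lem:flow}. Thus, if $\delta$ has length $\mu$ and starts where $\g$
ends, the concatenation $\g\delta$ has length $\lambda\mu$, and is $\g(y)$ for
$y\le\lambda$ and $\delta(y/\lambda)$ for $y\ge\lambda$. A morphism $\g$ on
$[s,t]$, with $s>0$, is read as the path $y\mapsto\g(sy)$ of length $t/s$. The
reverse of $\g$ is $\bar\g(y)=\g(\lambda/y)$.

\begin{definition}
A \emph{type} over $\G$ is a pretype $A$ with a morphism, \emph{transport},
that sends a path $\g$ of length $\lambda$ and $a\in A(\g(1))$ to
$\g_*a\in A(\g(\lambda))$. It must satisfy the \emph{unit law} $\g_*a=a$ when
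$\lambda=1$, and the \emph{composition law} $(\g\delta)_*a=\delta_*\g_*a$.
Isomorphisms of types are required to commute with transport.
\end{definition}

Write $\g^{s\to t}$ for transport along the part of $\g$ between times $s$ and
$t$, reversed if $t\le s$. Then $\g^{t\to u}\g^{s\to t}=\g^{s\to u}$ whenever
$t$ lies between $s$ and $u$. Types reindex along morphisms. A construction is
\emph{stable} if it commutes exactly with reindexing.

A \emph{line} over $\G$ is a type $F$ over $\G\times I$; its ends are $F\at0$
and $F\at1$. \emph{Coercion} $\coe^{r\rightsquigarrow r'}_F$ is
$\g^{1+r\to1+r'}$ for the path $\g(y)=(\rho,y-1)$ of length $2$. It is stable,
and is the identity when $r=r'$. A line is \emph{collared} if it equals the
reindexing of $F\at0$ over $\G\times[0,\frac13]$ and that of $F\at1$ over
$\G\times[\frac23,1]$.

\subsection{Judgments}

A context $a_1{:}A_1,\dots,a_n{:}A_n$ at $\Psi$ denotes the space
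$\G=\Psi.A_1\dots A_n$. The judgment $\G\gg A\ \mathsf{type}\ [\Psi]$ means
that $A$ consists of a closed set term and a program proving that it is a type
over $\G$. The judgment $\G\gg M\in A\ [\Psi]$ means that $M$ consists of a
closed set term and a program proving that it is a section of $A$. Exact
equality $\doteq$, of types or of elements, is provable equality of the set
terms. In particular, a closed element at $\Psi$ is a plot of $\Psi.A$ over the
identity of $\Psi$. The structural rules hold because reindexing is strictly
functorial.

\subsection{Basic lemmas}

The first lemma is used without mention to see that our formulas define
morphisms.

\begin{lemma}
Morphisms are closed under pairing, projection, abstraction, and application.
Morphisms to $\R$ are closed under continuous semialgebraic operations and
under minima and maxima over intervals. If $r,r'$ are morphisms to $\R$, then
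morphisms given on $r\le r'$ and on $r\ge r'$ that agree on $r=r'$ combine to
a morphism.
\end{lemma}
\begin{proof}
Precompose with a plot. The first claim is then the definition of the plots of
$\sum$ and $\prod$, and the second follows from (D1). For the third, the two
cases are decidable and form a cover.
\end{proof}

A morphism $q:Z\to X$ is a \emph{quotient} if every plot of $X$ locally lifts
to a plot of $Z$. The restriction of a quotient over a subspace of $X$ is a
quotient. A subset of $X$ is \emph{open} if its preimage under each plot is
relatively open and semialgebraic. If $q$ is a quotient and $q^{-1}(O)$ is
open, then $O$ is open, since a finite union of closed sets is closed.

\begin{lemma}[Locality]\label{lem:local}~
\begin{enumerate}
\item Two types with the same reindexing along a quotient are equal.
\item Let $X$ be the union of open subsets $O_1,\dots,O_m$. Types $A_i$ over
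$O_i$ that agree on intersections are the restrictions of a unique type over
$X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), points lift, so the fibers agree. Plots lift locally, so the plots
agree. By (D3) every path is a concatenation of paths that lift, so the
transports agree by the composition law.

For (2), the map $\coprod_iO_i\to X$ is a quotient by (D2), which gives
uniqueness. Take the common fibers, and let the plots be the functions that are
locally plots of some $O_i.A_i$. To transport along a path, use (D2) to cut it
into pieces each lying in some $O_i$, and compose their transports. Passing to
a common refinement shows that the result does not depend on the cutting. The
two laws follow, and the restriction to $O_i$ is $A_i$.

It remains to see that transport is a morphism. Given a plot $(\lambda,\g,a)$
on $\Psi$, apply (D2) to the plot $\g(1+u(\lambda-1))$ on $\Psi\times I$. We
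obtain a number $N$ and a cover of $\Psi$ such that, on each member, each piece
$j/N\le u\le(j+1)/N$ stays in a single $O_i$. On that member, $\g_*a$ is
obtained by applying $N$ morphisms to a plot.
\end{proof}

\begin{lemma}[Splicing]\label{lem:splice}
Let $F_1,\dots,F_m$ be lines over $\G$, with isomorphisms $A\cong F_1\at0$,
$F_j\at1\cong F_{j+1}\at0$, and $F_m\at1\cong B$. There is a stable
construction of a collared line with ends exactly $A$ and $B$. Its coercion
from $0$ to $1$ is a composite of the given isomorphisms with transports in
the $F_j$ along paths that are constant in $\G$.
\end{lemma}
\begin{proof}
Suppose the restriction of a type to a decidable subset is isomorphic to $G$.
By renaming the elements of the fibers over that subset, and carrying over
plots and transport, we obtain an isomorphic type whose restriction is exactly
$G$.

Let $J_j=(2j-1,2j+2)$, with $J_1$ extended to $-\infty$ and $J_m$ to
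$+\infty$. Reindex $F_j$ to $\G\times J_j$ along
$t\mapsto\max(0,\min(1,t-2j))$. The only overlaps are $(2j+1,2j+2)$, where the
two types are reindexings of $F_j\at1$ and $F_{j+1}\at0$. Rename the second to
agree with the first. Likewise rename to obtain $A$ over $t\le2$ and $B$ over
$t\ge2m+1$. Glue by Lemma~\ref{lem:local}, and reindex along the increasing
affine map that takes $[\frac13,\frac23]$ onto $[2,2m+1]$. To compute the
coercion, cut its path at the midpoints of the overlaps.
\end{proof}

\section{Types}\label{sec:types}

We give each type former as a pretype and then define its transport. Fibers,
plots, and transport depend only on the data over the corresponding point,
plot, or path, so each construction is stable. Throughout, $\g$ has length
$\lambda$ and $\delta$ has length $\mu$.

\subsection{Booleans}

Every space gives a constant type over any $\G$, with identity transport. We
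obtain $0$, $1$, $\bool$, and $\nat$ from the corresponding sets, with the
locally constant functions as plots. Their eliminators are defined pointwise.
They are morphisms because the principal argument is locally constant.

\subsection{Dependent functions and pairs}

The introduction, elimination, computation, and eta rules hold for the
pretypes. Define
\begin{align*}
\g_*(a,b)&=(\g_*a,\ \tilde\g_*b),&
\tilde\g(y)&=(\g(y),\g^{1\to y}a),\\
(\g_*f)(a)&=\hat\g_*\bigl(f(\g^{\lambda\to1}a)\bigr),&
\hat\g(y)&=(\g(y),\g^{\lambda\to y}a).
\end{align*}
The unit laws are immediate. By the composition law for $A$, either kind of
lift of $\g\delta$ is the concatenation of lifts of $\g$ and $\delta$ of the
same kind. The composition law for $B$ then gives the required laws.

\subsection{Identification types}\label{sec:id}

\paragraph{Pretype}
Let $\partial\subseteq D$ be dimension contexts, $A$ a type over $\G\times D$,
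and $P$ a section of $A$ over $\G\times\partial$. Let
$\Ext_A(P)\subseteq\prod_DA$ consist of the functions that agree with $P$ on
$\partial$. For $D=I$ and $\partial=\{0,1\}$ this is the identification type
$\Id_{x.A}(P_0,P_1)$. Abstraction and application satisfy the rules of
Part~II.

\paragraph{Transport}
Given $p$ and $x\in D$, put $s=\max(1,\lambda\nm x)$ and
$\xi(y)=(\lambda/y)\cdot x$ for $y\in[s,\lambda]$. Let $(\g_*p)(x)$ be the
transport, along $y\mapsto(\g(y),\xi(y))$, of
\[
\begin{cases}
p(\xi(1))&\text{if }\lambda\nm x\le1,\\
P(\g(s),\xi(s))&\text{if }\lambda\nm x\ge1.
\end{cases}
\]
In the second case $\xi(s)\in\partial$, and the cases agree on their overlap
because $p$ extends $P$. If $x\in\partial$ then $s=\lambda$, so $\g_*p$
extends $P$. The unit law is clear.

For the composition law, consider $\g\delta$ and $x$. If $\mu\nm x\ge1$, both
sides transport the same value of $P$ along the same part of $\delta$.
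Otherwise the curve $\xi$ for $\g\delta$ and $x$ is the curve for $\g$ and
$\mu\cdot x$ followed by the curve for $\delta$ and $x$, and the law for $A$
applies.

\paragraph{Kan}
Suppose given a cap $M$ over $\G\times D$ and a tube $N$ over
$\G\times\partial\times I$, with $N\at{r/y}=M$ on $\partial$, where
$r,r':\G\to I$. Then $\coe^{r\rightsquigarrow r'}_{y.\Ext_A(N)}(M)$ equals
$N\at{r'/y}$ on $\partial$, and equals $M$ when $r=r'$. This is composition
with bound extents, namely the coordinates of $D$. It is stable in $\G$.

For arbitrary extents $r_1,\dots,r_n$, fix a width $0<\tau<\frac12$. In the
premises of the three $\hcom$ rules of Part II, replace each restriction
$r_i=\e$ by $|r_i-\e|\le\tau$. Put $d=\min_i\min(r_i,1-r_i)$. The tubes combine
to a single $N$ on $d\le\tau$, and we define
\[
\hcom(r\rightsquigarrow r',M;y.N)=
\begin{cases}
M&\text{if }d\ge\tau,\\
N\at{(r'+\frac d\tau(r-r'))/y}&\text{if }d\le\tau.
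\end{cases}
\]
This is $M$ when $r=r'$ and $N^\e_i\at{r'/y}$ when $r_i=\e$. It commutes with
all substitutions.

\paragraph{Identity types}
For sections $a,b$ of $A$, let $\Mo_A(a,b)$ consist of the paths from $a$ to
$b$ within a fiber of $A$. Put $\alpha_\g(y)=\g^{y\to\lambda}a(\g(y))$, define
$\beta_\g$ from $b$ likewise, and let $\g_*p$ be the concatenation of
$\bar\alpha_\g$, $\g_*\circ p$, and $\beta_\g$. The two laws hold because
concatenation is unital and associative, and $\alpha_{\g\delta}$ is the
concatenation of $\delta_*\circ\alpha_\g$ and $\alpha_\delta$. Reflexivity is
the path of length $1$. The eliminator $\mathsf J$ transports along
$y\mapsto(p(y),p|_{[1,y]})$, and computes on reflexivity by the unit law. Thus
$\Mo$ is a Martin-L\"of identity type.

Affine reparametrization gives maps between $\Mo$ and $\Id$ in both
directions, so function extensionality holds. The type $\sum_b\Id(a,b)$ is
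contracted by shrinking $p$ to $x\mapsto p((1-t)x)$. Hence $\Mo$ and $\Id$ are
equivalent, by the usual characterization of identity types.

\subsection{Higher inductive types}\label{sec:hit}

We define signatures $\Theta$, pretypes $T_\Theta X$ of terms with variables
in a pretype $X$, and algebras simultaneously, by induction on the length of
$\Theta$. Write $T_{<k}$ for the construction applied to the first $k-1$
constructors.

\begin{definition}
A \emph{signature} over $\G$ is a finite list of constructors, the $k$th of
which consists of
\begin{enumerate}
\item a type $A_k$ over $\G$, of non-recursive arguments;
\item a type $S_k$ over $\G.A_k$, of positions for recursive arguments;
\item dimension contexts $\partial_k\subseteq D_k$; and
\item a boundary $f_k(a,x)\in T_{<k}(S_k(a))$, given as a section over
$\G.A_k\times\partial_k$.
\end{enumerate}
Its \emph{higher inductive type} is $H=T_\Theta0$.
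\end{definition}

For example, a point constructor has $D_k$ a point and $\partial_k$ empty. The
constructor $\lp$ has $S_k=0$, $D_k=I$, and boundary $\base$ at $0$ and $1$.
The path constructor of a propositional truncation has $S_k=\bool$ and
$D_k=I$, with the two variables as its boundary. Since a boundary may be any
element of $T_{<k}$, it may involve concatenations and composites.

\paragraph{Pretype}
A \emph{tree} over $\rho\in\G$ is inductively either $\var(s)$ with
$s\in X(\rho)$, or $\con_k(a,g,x)$ with $a\in A_k(\rho)$, a function $g$ from
$S_k(a)$ to trees, and $x\in D_k\setminus\partial_k$. Trees form a set, coded
as usual by sets of finite sequences of labels. Write $w[g]$ for the result of
replacing each $\var(s)$ in $w$ by $g(s)$. For $x\in\partial_k$, let
$\con_k(a,g,x)$ abbreviate $f_k(a,x)[g]$. Substitution of trees is
associative, so for every $x\in D_k$,
\begin{equation}\label{eq:graft}
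\con_k(a,g,x)[h]=\con_k(a,\ s\mapsto g(s)[h],\ x).
\end{equation}

The plots are the least collection of pairs $(\rho,w)$, with $\rho$ a plot of
$\G$, such that:
\begin{enumerate}
\item a pair that is locally in the collection is in it;
\item $(\rho,\var(s))$ is in it for each plot $(\rho,s)$ of $\G.X$; and
\item $(\rho,\con_k(a,g,x))$ is in it if $(\rho,a)$ and $x$ are plots, and
$(\rho\psi,(g\psi)(s))$ is in it for every $\psi$ and every plot
$(\rho\psi,a\psi,s)$ of $\G.A_k.S_k$.
\end{enumerate}
By induction the collection is closed under dimension substitution. Let
$(T_\Theta X)(\rho)$ be the set of trees that are plots on the one-point
context. Then every plot takes its values in these fibers, and we have a
pretype. The condition on $g$ in (3) says that $g$ is a plot of
$S_k\to T_\Theta X$, so $\var$ and the $\con_k$ are morphisms. For
$\sigma:\Delta\to\G$ and a plot $\rho$ of $\Delta$, the pair $(\rho,w)$ is
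generated for the reindexed data if and only if $(\sigma\rho,w)$ is generated
for the original data, by induction in each direction. Hence the construction
is stable.

\begin{lemma}[Canonical forms]\label{lem:canon}~
\begin{enumerate}
\item Every plot of $H$ is locally $\con_k(a,g,x)$, for plots $a$, $g$, and
$x$.
\item Let $Q\subseteq T_\Theta X$ contain the variables, and contain
$\con_k(a,g,x)$ whenever the morphism $g$ takes values in $Q$. Then
$Q=T_\Theta X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both are inductions on the generation of plots. For (1), covers of the members
of a cover combine to a cover. For (2), show that every plot takes its values
in $Q$.
\end{proof}

\paragraph{Elimination}
An \emph{algebra} is a pretype $Z$ over $\G$ with morphisms $z_k(a,g,x)\in Z$,
for $a\in A_k$, $g\in S_k(a)\to Z$, and $x\in D_k$, such that
\[
z_k(a,g,x)=\ev(f_k(a,x),g)\qquad\text{for }x\in\partial_k.
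\]
Here $\ev(-,g)$ is given by the next lemma for the first $k-1$ constructors,
over the context extended by $a$ and $g$. A \emph{homomorphism} is a morphism
that commutes with the operations. In $T_\Theta X$ itself,
$\ev(w,g)=w[g]$ by \eqref{eq:graft} and Lemma~\ref{lem:canon}(2), so
$T_\Theta X$ is an algebra.

\begin{lemma}\label{lem:initial}
For each algebra $Z$ and morphism $v:X\to Z$ over $\G$ there is a unique
homomorphism $\ev(-,v):T_\Theta X\to Z$ sending $\var(s)$ to $v(s)$. It is
stable.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:canon}(2), and stability from
uniqueness. Define a partial function $e$ on trees by recursion:
$e(\var(s))=v(s)$, and for $x\notin\partial_k$,
\begin{equation}\label{eq:rec}
e(\con_k(a,g,x))=z_k(a,e\circ g,x)
\quad\text{if $e\circ g$ is total and is a morphism.}
\end{equation}

We show by induction on $k$ that \eqref{eq:rec} also holds for
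$x\in\partial_k$. By the boundary equation of $Z$, it suffices to show that
$e(w[g])=\ev(w,e\circ g)$ for all $w\in T_{<k}(S_k(a))$. Apply
Lemma~\ref{lem:canon}(2). Variables are immediate. For $w=\con_j(a',g',x')$
with $j<k$, the hypothesis says that $s\mapsto e(g'(s)[g])$ is
$\ev(-,e\circ g)\circ g'$, which is a total morphism. The claim for $w$ then
follows from \eqref{eq:graft} and from \eqref{eq:rec} for $j$.

Now, by induction on plots, $e$ is defined on the values of each plot and
sends it to a plot. In clause (3), the inductive hypothesis says that
$e\circ g$ is a plot of $S_k\to Z$, so by \eqref{eq:rec} the image is the plot
$z_k(a,e\circ g,x)$. Thus $e$ is a morphism, and by \eqref{eq:rec} it is a
homomorphism.
\end{proof}

Let $P$ be a pretype over $\G.H$. Methods for $P$ are morphisms
$d_k(a,g,\bar g,x)\in P(\con_k(a,g,x))$, where $\bar g\in\prod_sP(g(s))$, whose
boundary conditions say that the pairs $(\con_k,d_k)$ make $\sum_HP$ an
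algebra. Lemma~\ref{lem:initial} gives a homomorphism $H\to\sum_HP$, whose
first component is the identity by uniqueness. Its second component is the
eliminator.

\paragraph{Computation and eta}
The eliminator computes exactly on every constructor, because it comes from a
homomorphism. Any section with the same computation rules also determines a
homomorphism $H\to\sum_HP$, and so equals the eliminator.

\paragraph{Transport}
We move algebra structures backward along a path. Work over the space of paths
$\g$, and let $z$ be an algebra structure on $Z$ for the signature at
$\g(\lambda)$. For $y\in[1,\lambda]$ we define a structure $z^y$ on the same
$Z$ for the signature at $\g(y)$, by induction on $k$ and for all $y$ at once.

Given $a\in A_k(\g(y))$ and $g:S_k(a)\to Z$, put $a_t=\g^{y\to t}a$ for
$t\ge y$. Let $g_t:S_k(a_t)\to Z$ be $g$ precomposed with transport in $S_k$
from time $t$ back to time $y$, along $u\mapsto(\g(u),a_u)$. Define
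\[
z^y_k(a,g,x)=
\begin{cases}
z_k\bigl(a_\lambda,\ g_\lambda,\ (\lambda/y)\cdot x\bigr)
 &\text{if }\lambda\nm x\le y,\\
\ev^t\bigl(f_k(a_t,(t/y)\cdot x),\ g_t\bigr)\text{ with }t=y/\nm x
 &\text{if }\lambda\nm x\ge y,
\end{cases}
\]
where $\ev^t$ uses $z^t_1,\dots,z^t_{k-1}$. In the second case $t\in[y,\lambda]$
is the time at which the flow from $x$ reaches $\partial_k$. On the overlap
$t=\lambda$, and the cases agree by the boundary equation of $z$. For
$x\in\partial_k$ we have $t=y$, which gives the boundary equation of $z^y$.
The same induction on $k$ proves the following.
\begin{enumerate}
\item[(a)] $z^\lambda=z$, since the first case always applies.
\item[(b)] A homomorphism for the structures at time $\lambda$ is one for the
structures at time $y$. Indeed, it commutes with $\ev^t$ by the inductive
hypothesis and Lemma~\ref{lem:initial}.
\item[(c)] For $y\le u\le\lambda$, moving $z^u$ back to time $y$ gives $z^y$.
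If $u\nm x\ge y$, both are given by the second case, with the same $t$ and the
same earlier operations. Otherwise the former is
$z^u_k(a_u,g_u,(u/y)\cdot x)$. Expanding this gives $z^y_k(a,g,x)$, since
$(a_u)_t=a_t$, $(g_u)_t=g_t$, and, by Lemma~\ref{lem:flow}, the flow has the
same positions and reaches $\partial_k$ at the same time.
\end{enumerate}

Let $\g_*$ be the unique homomorphism from $H(\g(1))$ to $H(\g(\lambda))$ with
the structure $\con^1$. It is a morphism in $\g$ as well, since
Lemma~\ref{lem:initial} is applied over the space of paths. The unit law
follows from (a). By (b) and (c), both $\delta_*\g_*$ and $(\g\delta)_*$ are
homomorphisms into the same algebra, so they are equal. Thus $H$ is a type.

\subsection{Lines from equivalences}

\begin{lemma}\label{lem:contr}
Let $C$ be a type over $\G$ with a section $c$. Let $h_t:C\to C$ be a morphism
over $\G\times I$, with $h_0$ the identity and $h_1$ constantly $c$. There is
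a stable construction of a line $L(C)$ from $C$ to $1$.
\end{lemma}
\begin{proof}
We construct three lines and apply Lemma~\ref{lem:splice}. Neither $c$ nor $h$
is assumed to commute with transport.

\emph{From $C$ to rays.}
For $t\in I$ let $R(t)=\{w\in(0,1]\mid w\ge t\}$, with the subspace structure.
Transport along a path $t(y)$ by
\[
w\longmapsto\max\Bigl(\frac w\lambda,\
\max_{1\le y\le\lambda}\frac{t(y)\,y}{\lambda}\Bigr).
\]
The result lies in $R(t(\lambda))$. The unit law is clear, and the composition
law follows by splitting the inner maximum. Hence $R(t)\to C$ is a line over
$\G$, which we read from $t=1$ to $t=0$. It starts at a type isomorphic to $C$.
It ends at the type of \emph{rays} $q:(0,1]\to C$, with
$(\g_*q)(w)=\g_*(q(w/\lambda))$.

\emph{From rays to sequences of segments.}
For any type $C$ and morphism $h:C\to C$ over its base, let $K(h)$ be the
pretype of sequences $p_n:[1,2]\to C$, for $n\in\nat$, such that
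$p_n(1)=h(p_{n+1}(2))$. Given $\g$ and $p$, define $u_n(y,x)\in C(\g(y))$ for
$x\in[1,2]$ by
\begin{equation}\label{eq:chain}
u_n(y,x)=
\begin{cases}
\g^{1\to y}\,p_n(x/y)&\text{if }y\le x,\\
\g^{y/x\to y}\,h\bigl(u_{n+1}(y/x,2)\bigr)&\text{if }y\ge x.
\end{cases}
\end{equation}
The cases agree at $y=x$. Every recursive call after the first halves $y$, and
$y$ is bounded on each plot. So on a plot the recursion is a finite definition
by cases, and $u$ is a morphism. Put $(\g_*p)_n=u_n(\lambda,-)$. The second
case at $x=1$ shows that this lies in $K(h)$, and the first gives the unit
law.

For the composition law, form $u$ for $\g\delta$. We claim that
$(z,x)\mapsto u_n(\lambda z,x)$ satisfies \eqref{eq:chain} for $\delta$ and
$\g_*p$. For $z\ge x$ this is immediate. For $z\le x$ we need
$u_n(\lambda z,x)=\delta^{1\to z}u_n(\lambda,x/z)$. The same case of
\eqref{eq:chain} applies on both sides, with the same starting time and
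element, so the law for $C$ gives the equation.

Thus $K(h_t)$ is a line. Its first end is isomorphic to the type of rays by
$p_n(x)=q(2^{-n-1}x)$. This is an isomorphism of pretypes because plots of
$(0,1]$ are bounded away from zero. It commutes with transport because
$\g^{1\to y}q(2^{-n-1}x/y)$ solves \eqref{eq:chain} when $h$ is the identity.
Its other end $K(h_1)$ is a product of independent segments, each with
$p_n(1)=c$.

\emph{From sequences of segments to $1$.}
For $b\in[1,2]$ let $G(b)=\{p:[1,b]\to C\mid p(1)=c\}$. Given a path
$(\g(y),b(y))$ and $x\in[1,b(\lambda)]$, put
\[
\xi(y)=y\,\min\Bigl(\frac x\lambda,\
\min_{y\le z\le\lambda}\frac{b(z)}z\Bigr).
\]
Then $\xi$ is strictly increasing, $\xi(y)\le b(y)$, and $\xi(\lambda)=x$.
Define
\[
(\g_*p)(x)=
\begin{cases}
\g_*\bigl(p(\xi(1))\bigr)&\text{if }\xi(1)\ge1,\\
\g^{s\to\lambda}c(\g(s))\text{ with }\xi(s)=1&\text{if }\xi(1)\le1.
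\end{cases}
\]
The time $s$ is unique. On a plot it is bounded and has closed semialgebraic
graph, so it is a dimension term by (D1). The cases agree when $\xi(1)=1$. If
$x=1$ then $s=\lambda$, so the result lies in $G(b(\lambda))$. The unit law is
clear.

For $\g\delta$, the final part of $\xi$ is the curve $\xi_\delta$ for $\delta$
and $x$. If $\xi_\delta(1)\le1$, both sides of the composition law transport
the same value of $c$. Otherwise, splitting the minimum shows that the initial
part of $\xi$ is the curve for $\g$ and $\xi_\delta(1)$, and the law for $C$
applies.

So $\nat\to G(2-t)$ is a line. When $b$ is constantly $2$ we have
$\xi(y)=yx/\lambda$ and $s=\lambda/x$, which is \eqref{eq:chain} for $h_1$.
Hence this line starts at $K(h_1)$, up to isomorphism. It ends at
$\nat\to G(1)$, which is isomorphic to $1$.
\end{proof}

Let $\Equiv(A,B)$ be the type of functions $f:A\to B$ together with
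contractions of all the types $\sum_a\Id(f(a),b)$.

\begin{lemma}\label{lem:ua}
For each section $e$ of $\Equiv(A,B)$, with underlying function $f$, there is a
stable construction of a collared line $\ua(A,B,e)$ from $A$ to $B$, and of
identifications of $f(a)$ with $\coe^{0\rightsquigarrow1}_{\ua(A,B,e)}(a)$.
\end{lemma}
\begin{proof}
Both $\sum_b\Id(f(a),b)$ and $\sum_a\Id(f(a),b)$ come with contractions. By
Lemma~\ref{lem:contr} we have lines
\[
F_1\at t=\textstyle\sum_{a}L\bigl(\sum_b\Id(f(a),b)\bigr)\at{1-t},\qquad
F_2\at t=\textstyle\sum_{b}L\bigl(\sum_a\Id(f(a),b)\bigr)\at t.
\]
Here $A\cong F_1\at0$ and $F_2\at1\cong B$. Exchanging $a$ and $b$ gives an
isomorphism $F_1\at1\cong F_2\at0$: in both types, $a$ and $b$ are transported
separately, and the identification is transported along their lifts. Apply
Lemma~\ref{lem:splice}.

Coercion through $F_1$ sends $a$ to a triple $(\kappa_*a,b,p)$, where $\kappa$
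is a constant path in $\G$ and $p\in\Id(f(\kappa_*a),b)$. Coercion through
$F_2$ then gives $\kappa'_*b$, for another constant path $\kappa'$.
Concatenate $y\mapsto f(\kappa^{1\to y}a)$, $p$, and
$y\mapsto(\kappa')^{1\to y}b$.
\end{proof}

\subsection{Universes}

\begin{theorem}\label{thm:univ}
There are spaces $U_1\subseteq U_2\subseteq\cdots$, whose inclusions are
morphisms, and types $E_i$ over $U_i$, each a reindexing of the next. Each
$U_i$ has codes for the $U_j$ with $j<i$ and for all the type formers above,
and $E_i$ decodes these exactly. There is also a morphism $v(a,b,e,t)\in U_i$,
for $e\in\Equiv(E_ia,E_ib)$ and $t\in I$, which is $a$ at $t=0$, is $b$ at
$t=1$, and decodes to $\ua(E_ia,E_ib,e)$.
\end{theorem}

The proof is a fixed point construction, given in Appendix~\ref{sec:fix}.

\paragraph{Univalence}
In the presence of function extensionality, a universe is univalent if each
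equivalence gives an identity proof whose coercion is identified with the
underlying function \citep[Theorem~3.5]{decomp}; this observation is due to
Licata. The path $y\mapsto v(a,b,e,y-1)$ has this property by
Lemma~\ref{lem:ua}. Hence each $U_i$ is univalent.

\section{Proof theory}\label{sec:rules}

Section~\ref{sec:types} validates the rules of Martin-L\"of type theory with
cumulative univalent universes in Tarski style, and the formation,
introduction, elimination, computation, and eta rules for each signature. For
the circle, Lemma~\ref{lem:canon} gives eta in the form
\[
\frac{a{:}\Sp^1\gg M,M'\in A\ [\Psi]\qquad
M[\lp_x/a]\doteq M'[\lp_x/a]\in A[\lp_x/a]\ [\Psi,x]}
{a{:}\Sp^1\gg M\doteq M'\in A\ [\Psi]}.
\]
Exact equality may be checked on a cover, and elements may be defined on a
cover:
\[
\frac{\Psi=\textstyle\bigcup_i\Psi_i\qquad
(\forall i,j)\ M_i\doteq M_j\in A\ [\Psi_i\cap\Psi_j]}
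{[\Psi_i\hookrightarrow M_i]_i\in A\ [\Psi]}.
\]
This element equals $M_i$ on $\Psi_i$.

The structural, restriction, function, pair, identification, boolean, circle,
and coercion rules of Part II hold as stated. Its composition rules hold in
the two forms of Section~\ref{sec:id}. For its rules on $\mathsf{not}_r$, take
$\ua(\bool,\bool,\mathsf{not})\at r$. Paths in $\bool$ are constant, so
Lemma~\ref{lem:ua} shows that coercion from $0$ to $1$ is exactly negation.
The path $t\mapsto\coe^{t\rightsquigarrow0}\coe^{0\rightsquigarrow t}(b)$ is
also constant, so coercion from $1$ to $0$ is negation as well.

Each rule has been justified by a proof in $\IZF$. Composing these proofs
translates any derivation into a program.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A closed $M\in H\ [\Psi]$ is a plot. Apply the proof of
Lemma~\ref{lem:canon}(1) to its program. The result is a closed proof that
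there are a number, coding a cover $(\Psi_i)$, indices $k_i$, and maps
$x_i:\Psi_i\to D_{k_i}$, and sections $a_i,g_i$ over $\Psi_i$, such that
$M=\con_{k_i}(a_i,g_i,x_i)$ on $\Psi_i$. To evaluate $M$ is to evaluate this
proof. By Theorem~\ref{thm:moc} evaluation terminates, and yields the number,
closed terms for the $a_i$ and $g_i$, and proofs of their typings and of the
equations. This is (1). The arguments are again closed elements, so they may
be evaluated in turn.

For (2), a plot $I^n\to\bool$ is constant by (D3). We thus have a closed proof
of $M=\true\lor M=\false$, and Theorem~\ref{thm:moc} applies. The case of
$\nat$ is the same. Part (3) was proved in Section~\ref{sec:hit}. Finally,
$\true\doteq\false$ fails on every nonempty $\Psi$, because $\IZF$ is
consistent.
\end{proof}

\appendix
\section{Further developments}

\subsection{Fixed point construction}\label{sec:fix}

Fix $i$. A \emph{system} is a space $U$ whose underlying set is a subset of
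$\V_i$, with a type $E$ over $U$ whose fibers belong to $\V_i$. Systems form a
set. All the constructions of Section~\ref{sec:types} other than the universes
preserve the condition on fibers, by the closure properties of $\V_i$. Write
$(U,E)\sqsubseteq(U',E')$ if $U\subseteq U'$, the inclusion is a morphism, and
$E$ is the reindexing of $E'$.

\begin{lemma}\label{lem:dcpo}
Every directed family of systems has a least upper bound.
\end{lemma}
\begin{proof}
Take the unions of the sets, of the plots, and of the plots of the total
spaces. Covers are finite and the family is directed, so these are spaces.
Each plot of paths and elements lies in one member of the family. Hence the
transports combine to a morphism satisfying the two laws. Whether $(\rho,a)$
is a plot can be tested in any member in which $\rho$ is a plot, and equally
in any upper bound of that member. So the union is an upper bound, and lies
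below every other.
\end{proof}

For a system $(X,E)$, let $Y(X)$ be the space of triples $(a,b,e)$ with
$a,b\in X$ and $e\in\Equiv(Ea,Eb)$. We write $\ua$ for the resulting type over
$Y(X)\times I$.

\begin{lemma}\label{lem:complete}
There is a monotone operation $(X,E)\mapsto(X^+,E^+)$ on systems, with
morphisms $X\to X^+$ and $v:Y(X^+)\times I\to X^+$ along which $E^+$ reindexes
to $E$ and to $\ua$. Moreover $v(a,b,e,0)=a$ and $v(a,b,e,1)=b$.
\end{lemma}
\begin{proof}
We construct a chain $(X_n,E_n)$, starting from a tagged copy $(X_0,E_0)$ of
$(X,E)$. Put $Y_{-1}=\emptyset$ and $Y_n=Y(X_n)$. Let $N_n$ be the coproduct
$X_0+Y_{n-1}\times(0,1)$, with the type $G_n$ that is $E_0$ on the first
summand and $\ua$ on the second. (By (D3), a path in a coproduct stays in one
summand.) As a set, $X_n$ is $N_n$. Its plots are the functions that locally
lift along
\[
q_n:X_0+Y_{n-1}\times I\to X_n,
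\]
which sends $(a,b,e,0)$ to $a$ and $(a,b,e,1)$ to $b$, and fixes everything
else. So $q_n$ is a quotient.

The difficulty is to descend $\ua$ along $q_n$, since $a$ and $b$ may
themselves lie on lines. For a threshold $\theta\in(0,\frac13)$, define a
partial function $s_\theta$ by recursion. It fixes $X_0$, and
\[
s_\theta(a,b,e,t)=
\begin{cases}
s_\theta(a)&\text{if }t<\theta,\\
(a,b,e,t)&\text{if }\theta<t<1-\theta,\\
s_\theta(b)&\text{if }t>1-\theta.
\end{cases}
\]
Let $O^n_\theta\subseteq X_n$ be its domain. For any $n+1$ distinct
thresholds, the union of the domains is $X_n$. Indeed, take $(a,b,e,t)$, with
$t\le\frac12$ by symmetry. At least $n$ of the thresholds differ from $t$.
Either one of them is below $t$, or all are above $t$ and induction applies to
$a\in X_{n-1}$.

We maintain the following invariants:
\begin{enumerate}
\item[(i)] $q_n^*E_n=E_0+\ua$, and $(X_{n-1},E_{n-1})\sqsubseteq(X_n,E_n)$ if
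$n>0$;
\item[(ii)] each $O^n_\theta$ is open, $s_\theta:O^n_\theta\to N_n$ is a
morphism, and $E_n$ restricts to $s_\theta^*G_n$.
\end{enumerate}
They are trivial for $n=0$. Assume them for $n$. By stability, $Y_{n-1}$
includes into $Y_n$, the map $q_{n+1}$ extends $q_n$, and $G_{n+1}$ reindexes
to $G_n$. In particular $X_n\to X_{n+1}$ is a morphism. Write $q=q_{n+1}$. The
set $q^{-1}(O^{n+1}_\theta)$ is the disjoint union of four open sets:
\[
X_0,\qquad
\{t<\theta,\ a\in O^n_\theta\},\qquad
\{\theta<t<1-\theta\},\qquad
\{t>1-\theta,\ b\in O^n_\theta\}.
\]
On each, $s_\theta\circ q$ is a morphism. Since $q$ is a quotient,
$O^{n+1}_\theta$ is open and $s_\theta$ is a morphism on it.

Moreover, $q^*s_\theta^*G_{n+1}$ is the restriction of $E_0+\ua$. This is
immediate on the first and third sets. On the second it is the reindexing of
$E_n$ along $a$, by (ii), and this equals $\ua$ because $\ua$ is collared and
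$\theta<\frac13$. The fourth set is symmetric.

By Lemma~\ref{lem:local}(1), the types $s_\theta^*G_{n+1}$ therefore agree on
intersections. Glue them over a fixed list of $n+2$ thresholds, by
Lemma~\ref{lem:local}(2), to obtain $E_{n+1}$. Uniqueness of gluing gives
$q^*E_{n+1}=E_0+\ua$. Lemma~\ref{lem:local}(1) then gives (ii) for every
$\theta$. Applied to $q_n$, it also shows that $E_{n+1}$ reindexes to $E_n$.

Let $(X^+,E^+)$ be the least upper bound of the chain. Every plot of $Y(X^+)$
is a plot of some $Y_n$, so the $q_n$ combine to the morphism $v$, and
$v^*E^+=\ua$ by (i) and Lemma~\ref{lem:local}(1). Finally, suppose
$(X,E)\sqsubseteq(X',E')$. By induction, $q'_n$ extends $q_n$, and $E_n$ and
$E'_n$ have the same reindexing along $q_n$, by stability of $\ua$. Hence
$(X_n,E_n)\sqsubseteq(X'_n,E'_n)$ for all $n$, and the operation is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
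For a system $(U,E)$, let $B_i(U,E)$ be the coproduct of the following spaces,
each with the type formed from its generic data:
\begin{enumerate}
\item one point for each of $0$, $1$, $\bool$, $\nat$, and $U_j$ with $j<i$;
\item two copies of $\sum_{a\in U}(Ea\to U)$, for function and pair types;
\item $\sum_{a\in U}Ea\times Ea$, for identity types;
\item $\sum_{a\in D\to U}\prod_{x\in\partial}E(a(x))$ for each $(D,\partial)$,
for $\Ext$; and
\item for each list of pairs $(D_k,\partial_k)$, the space of signatures whose
$A_k$ and $S_k$ are given by codes. This is the iterated sum, over $k$, of
\[
a_k\in U,\qquad s_k\in Ea_k\to U,\qquad
f_k\in\textstyle\prod_{a\in Ea_k}\bigl(\partial_k\to T_{<k}(E(s_k(a)))\bigr).
\]
\end{enumerate}
If $(U,E)\sqsubseteq(U',E')$, composition with the inclusion sends data over
$U$ to the same data over $U'$. This map is a morphism, and it preserves the
types formed, by stability. So $\Phi_i=B_i(-)^+$ is monotone.

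Pataraia's theorem, which is valid intuitionistically, says that a monotone
map on a directed-complete partial order with a least element has a least
fixed point \citep{escardo}. Let $(U_0,E_0)$ be the empty system. By induction
on $i$, the map $\Phi_i$ preserves the systems above $(U_{i-1},E_{i-1})$. This
is trivial for $i=1$, and for $i>1$ it holds because
\[
(U_{i-1},E_{i-1})=\Phi_{i-1}(U_{i-1},E_{i-1})
\sqsubseteq\Phi_i(U_{i-1},E_{i-1}).
\]
By Lemma~\ref{lem:dcpo} we may let $(U_i,E_i)$ be its least fixed point among
them. The two morphisms of Lemma~\ref{lem:complete} supply the codes and $v$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Covers cannot be omitted from Theorem~\ref{thm:main}. A line $\lp_{r(x)}$ from
$\base$ to $\base$ has winding number $r(1)-r(0)\in\{-1,0,1\}$, whereas the
composite of $\lp$ with itself has winding number $2$. Nor can the theorem
include indexed inductive families. The identity family is generated by
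reflexivity, but by univalence the zero-dimensional proof of $\base=\base$
obtained from $\lp$ differs from reflexivity.

The change to composition is also forced.

\begin{theorem}
Consider any semantics with our dimension contexts and substitutions in which
every closed element of the circle is locally $\base$ or $\lp_r$, and the
points $\lp_s$ for $s\in[0,1)$ are distinct. It has no operation $\hcom$ that
commutes with dimension substitution and satisfies the rules of Part II with
tubes of width zero.
\end{theorem}
\begin{proof}
By hypothesis, a closed element at $\Psi$ determines a continuous map from
$\Psi$ to $I$ with its end points identified. Consider the composite with
extent $x$
\[
M(x,z)=\hcom^x_{\Sp^1}(0\rightsquigarrow1,\base;\ y.\lp_{yz},\ y.\base).
\]
Then $M(0,z)\doteq\lp_z$. For a constant $0<s<1$, the restrictions $s=0$ and
$s=1$ are unsatisfiable, so the congruence rule gives
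$M(s,\frac12)\doteq M(s,0)$. Letting $s$ tend to $0$ gives
$\lp_{1/2}\doteq\lp_0$, a contradiction.
\end{proof}

\subsection{Homotopy groups of spheres}

Let $\Sp^k$, for $k\ge1$, have a point $\base$ and one constructor
$\mathsf{cell}$ of shape $(I^k,\partial I^k)$ with boundary $\base$. Let
$\Omega^n\Sp^k$ be $\Ext_{\Sp^k}(\base)$ for the pair $(I^n,\partial I^n)$.

\begin{theorem}\label{thm:spheres}
Evaluation induces a bijection from the closed zero-dimensional elements of
$\Omega^n\Sp^k$, modulo closed identifications, to the classical homotopy
group $\pi_n(S^k)$.
\end{theorem}
\begin{proof}
Identify $I^k/\partial I^k$ semialgebraically with the standard sphere. By
Theorem~\ref{thm:main}, an element applied to $n$ dimension names evaluates to
a finite description of a continuous semialgebraic map
$(I^n,\partial I^n)\to(S^k,*)$. Likewise, an identification evaluates to a
semialgebraic homotopy. Semialgebraic homotopy classes of such maps over $\R$
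correspond bijectively to topological ones \citep[Chapter~III]{dk}.

For $1\le\lambda\le2$, let $j_\lambda$ send $\mathsf{cell}(x)$ to
$\mathsf{cell}(\lambda\cdot x)$ if $\lambda\nm x\le1$, and send everything else
to $\base$. This is both a morphism and a based semialgebraic homotopy from
the identity to $j_2$. For every continuous semialgebraic $m:\Psi\to S^k$, the
map $j_2\circ m$ is a plot: it is $\mathsf{cell}(2\cdot x)$ on the closed set
where $m=\mathsf{cell}(x)$ with $\nm x\le\frac12$, and $\base$ on the closure
of the rest. This description is finite and decidably correct, so it defines a
closed element. Applying $j_2$ to maps proves surjectivity. Applying it to
homotopies proves injectivity, since $j_\lambda$ identifies each element with
its image under $j_2$.
\end{proof}

\end{document}
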